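\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{center}
\textbf{\LARGE Window condition for the Hall conductances of the Hofstadter model on the triangular and honeycomb lattices}

\vspace{20pt}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{itemize}
\item[ ] \textbf{Abstract.} At flux $p/q$ the Hall conductance $\sigma$ of the $r$-th gap of a Hofstadter model solves $r=\sigma p+sq$, which fixes it only modulo $q$. On the rectangular lattice the window $|\sigma|\le q/2$ selects the solution. On the triangular and honeycomb lattices this rule fails, and finding its replacement has been an open problem. We prove that for these lattices, and for the square lattice with arbitrary complex nearest and next-nearest neighbour hoppings, the solution is selected by $|\sigma|<K(\sigma,s)$, where $K$ depends only on the parities of $\sigma$ and $s$ and satisfies $K(\sigma+q,s+p)=q-K(\sigma,s)$. All the Hall conductances of a model are thus determined by two integers. In particular $|\sigma|<q$, as conjectured by Agazzi, Eckmann and Graf and by Avron, Kenneth and Yehoshua. For the isotropic honeycomb and triangular lattices we compute one of the two integers from polynomial solutions of Baxter's equation, and we show that the other one differs by one between the two lattices. The proof uses the cyclic determinant of Baxter's equation at a root of unity as a function on a family of Lax matrices.
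\end{itemize}

\tableofcontents

\section{Introduction}

Lattice electrons in a uniform magnetic field \cite{Hof} give the basic example of a topologically nontrivial band structure. If the flux per cell is $p/q$ there are $q$ bands, and the Hall conductance in the $r$-th gap is a Chern number $\sigma_r$ which obeys the Diophantine equation \cite{TKNN,DAZ}
\begin{equation}
r=\sigma_r\,p+s_r\,q,\qquad \sigma_r,s_r\in\mathbb Z. \label{Dio}
\end{equation}
This fixes $\sigma_r$ modulo $q$. For nearest neighbour hopping on the rectangular lattice, Thouless, Kohmoto, Nightingale and den Nijs \cite{TKNN} removed the ambiguity by the window condition $|\sigma_r|\le q/2$. Their rule is read off in the limit of strong anisotropy. It holds for all hoppings because no open gap closes when the anisotropy is varied \cite{vM,CEY}.

In this paper we find the window condition for the triangular lattice, for the honeycomb lattice, and for the square lattice with next-nearest neighbour hoppings.

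Let us recall what is known for these models. Their gaps do close when the parameters vary, and the Chern numbers then jump by multiples of $q$ \cite{HK,BKS}, so the argument above is not available. Each $\sigma_r$ can be computed separately as a winding number of edge states \cite{Hat}, and for graphene at weak flux the main plateaux are well understood \cite{HFA}. The search for a general rule was taken up numerically in two papers of 2014. Avron, Kenneth and Yehoshua \cite{AKY} found fluxes at which the Chern numbers of a triangular model lie in no window of length $q$, even a shifted one. They conjectured that the ambiguity generically reduces to that of a sign. Agazzi, Eckmann and Graf \cite{AEG} observed the same failure on the honeycomb lattice and conjectured that $\sigma_r\in(-q,q)$. Such a bound still leaves $2^{q-1}$ possible sequences $(\sigma_1,\dots,\sigma_{q-1})$. Later rigorous work on these lattices, such as \cite{BHJ,BJK}, concerns the fractal structure of the spectrum at irrational flux. To our knowledge no rule relating the signs in different gaps has been proposed.

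Our starting point is the analysis of cyclic representations by Maillet, Niccoli and Pezelier \cite{MNP}. There, separation of variables reduces a spectral problem at a root of unity to the cyclic tridiagonal determinant of Baxter's equation. This determinant depends only on the $q$-th power of the spectral parameter, and its extreme coefficients are fixed by the asymptotics, so that very few coefficients are left free. For the Hofstadter model only one is left. This is Chambers' relation \cite{Cha}; the link with the Bethe ansatz is due to \cite{WZ,FK}. We apply this mechanism to all the $2\times2$ Lax matrices that have the same determinant and asymptotics as Baxter's equation. The free coefficient becomes a function $\mathcal T$ on this family, and the gaps extend to regions where $\mathcal T$ lies outside a fixed interval. Since $\mathcal T$ turns out to have no local extremum in these regions, each gap is connected to one with a smaller Chern number. The window condition follows from this descent.

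Two further ingredients have precedents. Families of Lax matrices of this type are the phase spaces of $q$-Painlev\'e equations \cite{JS}, and the trace of their cyclic product is the integral of motion at roots of unity studied in \cite{JR}. The idea of following a gap by excluding critical points appears, for the Lyapunov exponent of the almost Mathieu operator as a function of energy and coupling, in Riedel's work \cite{Rie}.

The window that we obtain contains two integers which depend on the hoppings. We do not have a closed formula for them in general. For the isotropic honeycomb and triangular lattices we compute one of them.

The plan of the paper is the following. Section 2 defines the models and expresses their Hall conductances through Baxter's equation. Section 3 introduces the family of Lax matrices and a gauge transformation which exchanges two Hamiltonians. Section 4 proves the descent of gap labels, and Section 5 deduces the window condition, Theorem \ref{main}. In Section 6 we use polynomial solutions of Baxter's equation to obtain half of the Hall conductances of the honeycomb and triangular lattices explicitly. A compactness lemma is proved in the appendix.

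\section{Cyclic representations and Hofstadter Hamiltonians}

In this section we fix the notation and recall the standard facts that we need. Let $p$ and $q\ge2$ be coprime integers, and set
\begin{equation}
\alpha=p/q,\qquad \varrho=e^{i\pi\alpha},\qquad \omega=\varrho^2,\qquad \lambda=e^{2\pi i\theta},\qquad \Lambda=\lambda^q .
\end{equation}
We write functions of the spectral parameter in terms of $\lambda$ or of $\theta$, as convenient. The coefficient of $\lambda^j$ in a Laurent polynomial $X$ is denoted by $X_j$. We call $X$ \emph{real} if it is real for real $\theta$, and we say that it has degree at most $n$ if $X_j=0$ for $|j|>n$.

\subsection{The Hamiltonians and their Hall conductances}

For $|\lambda|=1$ the Weyl algebra $UV=\omega VU$ acts on $\ell^2(\mathbb Z)$ by $(U\psi)_n=\lambda\omega^n\psi_n$ and $(V\psi)_n=\psi_{n-1}$. We consider
\begin{equation}
H=c(U)V+V^{-1}c(U)^*+v(U), \label{H}
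\end{equation}
where $c$ and $v$ are arbitrary Laurent polynomials of degree at most one, with $v$ real. After a Fourier transform in one direction, this is the general Hamiltonian with nearest and next-nearest neighbour hoppings on $\mathbb Z^2$ in a flux $\alpha$. The case $c_1=0$ is the triangular lattice, with arbitrary hoppings and an arbitrary splitting of the flux between the two triangles of a cell.

The spectrum of $H$ means the union over $\theta$ of the spectra of \eqref{H}. For $0<r<q$, the $r$-th gap is \emph{open} if the complement of the spectrum contains an interval on which the integrated density of states $N$ equals $r/q$. An energy in this interval stays in a gap when $\alpha$ is replaced by a nearby $\alpha'$, and St\v reda's formula \cite{Str,BES} gives
\begin{equation}
N=\sigma_r\alpha'+s_r, \label{Streda}
\end{equation}
where $\sigma_r$ is the Chern number of the lowest $r$ bands and $s_r\in\mathbb Z$. The two unbounded gaps have $(\sigma,s)=(0,0)$ and $(0,1)$. Under a small change of $c$ and $v$, open gaps stay open and keep their integers $(\sigma_r,s_r)$.

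The Hamiltonian of the honeycomb lattice, with flux $\alpha$ per hexagon, is
\begin{equation}
H_{\rm hc}=\begin{pmatrix}0&F^*\\ F&0\end{pmatrix},\qquad F=t_1+t_2U+t_3V. \label{hc}
\end{equation}
Its spectrum consists of the numbers $\pm\sqrt E$ with $E$ in the spectrum of $F^*F$, and $F^*F$ has the form \eqref{H}. The $r$-th gap of $F^*F$ gives the $r$-th gaps of $H_{\rm hc}$ above and below zero energy. These have $1\pm N$ states per cell below them, so their Hall conductances are $\pm\sigma_r$. It is therefore enough to study \eqref{H}.

\subsection{Baxter's equation and gap labels}

Let $d$ be the real Laurent polynomial equal to $|c|^2$ on the unit circle. Where $c$ does not vanish, a diagonal rescaling turns $H\psi=E\psi$ into Baxter's equation
\begin{equation}
(v(\lambda)-E)\,Q(\lambda)=Q(\omega\lambda)+d(\lambda)\,Q(\lambda/\omega), \label{Bax}
\end{equation}
whose one-step matrix is
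\begin{equation}
T_E(\lambda)=\begin{pmatrix}v(\lambda)-E&-d(\lambda)\\ 1&0\end{pmatrix}.
\end{equation}
To any $2\times2$ matrix function $L(\lambda)$ with $\det L=d$ we attach the monodromy matrix
\begin{equation}
M(\lambda)=L(\omega^{q-1}\lambda)\cdots L(\omega\lambda)L(\lambda),\qquad \det M(\lambda)=D(\Lambda)\equiv\prod_{n=0}^{q-1}d(\omega^n\lambda).
\end{equation}
It satisfies
\begin{equation}
M(\omega\lambda)L(\lambda)=L(\lambda)M(\lambda). \label{cyc}
\end{equation}
Bloch conditions reduce $H-E$ to a cyclic tridiagonal matrix. Its determinant is $\tr M-2\sqrt D\cos\kappa$, where $L=T_E$ and $\kappa$ is the suitably shifted Bloch phase. Hence $E$ is outside the spectrum if and only if
\begin{equation}
(\tr M(\lambda))^2>4D(\Lambda)\qquad\text{for all }|\lambda|=1. \label{hyp}
\end{equation}

Assume now that $d>0$ on the unit circle. We call a real $L$ \emph{hyperbolic} if \eqref{hyp} holds. In this case let $e(\theta)$, $\theta\in\mathbb R$, be a continuous unit eigenvector of $M$ for the eigenvalue of larger modulus. We denote by $k(L)\in\mathbb Z$ the number of half-turns made by $e$ when $\theta$ increases by one, and we define $s(L)\in\mathbb Z/2$ by
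\begin{equation}
L(\theta)\,e(\theta)\in(-1)^{s(L)}\,\mathbb R_{>0}\;e(\theta+\alpha).
\end{equation}
Both are locally constant in $L$. The pair $(|k(L)|,s(L))$ is invariant under conjugation by a constant real matrix, and we call it the \emph{label} of $L$.

\begin{lemma}\label{label}
If $E$ lies in a gap with integers $(\sigma,s)$, then $k(T_E)=\sigma$ and $s(T_E)=s \bmod 2$.
\end{lemma}

\begin{proof}
This is the usual rotation number argument \cite{DS,Joh}. Write the angle of a vector as $\pi\phi$. The matrix $T_E$ maps the right half-plane onto the upper one. Its action on angles therefore has a lift which sends $(m-\frac12,m+\frac12)$ onto $(m,m+1)$ for every $m\in\mathbb Z$. Along a real solution of \eqref{Bax}, the integer nearest to $\phi$ increases by one at each change of sign. By Sturm's theorem the rotation number of the lift is $N$.

By the cone criterion, the invariant direction $e(\theta)$ persists for $\alpha'$ near $\alpha$, with the same $k(T_E)$ and $s(T_E)$. If $\pi\phi(\theta)$ is its angle, the lift sends $\phi(\theta)$ to $\phi(\theta+\alpha')+m$, where the integer $m$ has parity $s(T_E)$. Thus $N=k(T_E)\alpha'+m$, and we compare with \eqref{Streda}.
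\end{proof}

Accordingly we call $(|\sigma|,s\bmod2)$ the label of the gap. It determines the gap, since
\begin{equation}
N=\dist(|\sigma|\alpha+s,\,2\mathbb Z). \label{dist}
\end{equation}

\section{Lax matrices with fixed determinant and asymptotics}

In this section we embed Baxter's equation in a larger family of difference equations. We choose $\mu_1,\mu_2\in\mathbb C$ such that
\begin{equation}
\mu_1+\omega\mu_2=v_1,\qquad \mu_1\mu_2=d_2. \label{mu}
\end{equation}
Here and in Section 4 we assume that $H$ is \emph{generic}, in the following sense:
\begin{equation}
D(\Lambda)\text{ has only simple zeros in }\mathbb C^*,\qquad \mu_1^q\ne\mu_2^q. \label{gen}
\end{equation}
These conditions hold on a dense set of Hamiltonians \eqref{H}. They imply that the zeros of $d$ in $\mathbb C^*$ are simple, and hence that $d>0$ on the unit circle.

\subsection{The cyclic trace}

Let $\mathcal M$ be the set of real $2\times2$ matrices
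\begin{equation}
L(\lambda)=\lambda L_1+L_0+\lambda^{-1}L_{-1}
\end{equation}
such that $\det L=d$ and $L_1$ has eigenvalues $\mu_1,\mu_2$. Reality means that $L_0$ is real and $L_{-1}=\overline{L_1}$. The set $\mathcal M$ is closed and invariant under constant real conjugations.

\begin{lemma}\label{trace}
There are a real polynomial function $\mathcal T$ on $\mathcal M$ and a compact interval $I$ such that
\begin{equation}
\tr M(\lambda)=\mathcal T(L)+\chi\Lambda+\bar\chi\Lambda^{-1},\qquad \chi=(-1)^{q-1}(\mu_1^q+\mu_2^q), \label{Cham}
\end{equation}
and $L\in\mathcal M$ is hyperbolic if and only if $\delta(L)\equiv\dist(\mathcal T(L),I)>0$.
\end{lemma}

\begin{proof}
By \eqref{cyc}, $\tr M$ is a Laurent polynomial in $\Lambda$. The matrix $M$ has degree at most $q$ in $\lambda$, with $M_{\pm q}=(-1)^{q-1}L_{\pm1}^q$. This gives \eqref{Cham}. Condition \eqref{hyp} fails exactly when $\mathcal T(L)$ belongs to
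\[
I=\{-2\operatorname{Re}(\chi\Lambda)+2\sqrt{D(\Lambda)}\cos\kappa\;:\;|\Lambda|=1,\ \kappa\in\mathbb R\}. \qedhere
\]
\end{proof}

We say that $L\in\mathcal M$ is of \emph{real type} if the eigenline of $L_1$ for $\mu_1$ contains a nonzero real vector, and of \emph{complex type} otherwise. The Hamiltonian corresponds to the real type.

\begin{lemma}\label{realtype}
There is a continuous family $J_E\in\mathcal M$, $E\in\mathbb R$, such that $J_E$ is hyperbolic exactly when $T_E$ is, with the same label. Every hyperbolic $L\in\mathcal M$ of real type with $k(L)\ne0$ is conjugate to some $J_E$ with $E$ in a bounded gap of $H$.
\end{lemma}

\begin{proof}
Set $h=\mu_2\lambda+\bar\mu_2\lambda^{-1}$ and $f=v_0-E+\mu_1\lambda+\bar\mu_1\lambda^{-1}$, and define
\[
J_E=\begin{pmatrix}f&fh-d\\ 1&h\end{pmatrix},\qquad G=\begin{pmatrix}1&h\\ 0&1\end{pmatrix}.
\]
By \eqref{mu} we have $J_E\in\mathcal M$ and $G(\omega\lambda)J_E(\lambda)G(\lambda)^{-1}=T_E(\lambda)$. The loop $G$ is contractible, so it preserves labels.

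Let $L$ be hyperbolic of real type. In a suitable real basis $L_{1}$ is upper triangular with diagonal $(\mu_1,\mu_2)$. Then $L_{-1}$ is upper triangular too, and the lower left entry of $L$ is constant. If this constant is zero, $M$ has a constant eigenline. The two eigenlines never meet, so $k(L)=0$. Otherwise, a constant triangular conjugation makes this entry equal to $1$ and removes the constant term of the lower right entry. The result is some $J_E$. The gap containing $E$ is bounded if $k(L)\neq0$.
\end{proof}

\subsection{Gauge transformation and partner Hamiltonian}

Set
\begin{equation}
\mu_1'=\varrho\mu_2,\qquad \mu_2'=\mu_1/\varrho .
\end{equation}
We define the \emph{partner} $H'$ of $H$ as the Hamiltonian \eqref{H} with the same $c$ and $v_0$, and with
\begin{equation}
v_1'=\mu_1'+\omega\mu_2'=\varrho(\mu_1+\mu_2). \label{partner}
\end{equation}
It is generic, and its own partner is $H$. We denote by $\mathcal M'$ the family attached to $(d,\mu_1',\mu_2')$.

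Let $L\in\mathcal M$ be of complex type. There is a real basis, unique up to rotation and scaling, in which the eigenvector of $L_1$ for $\mu_1$ is $(1,-i)$. Identify $\mathbb R^2$ with $\mathbb C$ by means of this basis. Then $L$ takes the \emph{normal form}
\begin{equation}
z\mapsto A z+B\bar z,\qquad A=\mu_1\lambda+a+\bar\mu_2\lambda^{-1},\qquad B=b_0+b_1\lambda, \label{normal}
\end{equation}
with $a,b_0,b_1\in\mathbb C$ and $|A|^2-|B|^2=d$ on the unit circle. We denote by $m(L)=\pm k(L)$ the value of $k$ for the normal form. It is invariant under constant real conjugations, and it is locally constant on hyperbolic matrices of complex type.

\begin{lemma}\label{gauge}
The change of variable $z'=e^{i\pi\theta}\bar z$ defines a bijection $L\mapsto L'$ between the normal forms of $\mathcal M$ and those of $\mathcal M'$. It exchanges $|b_0|$ and $|b_1|$, and $\delta(L')=\delta(L)$. For hyperbolic $L$,
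\begin{equation}
m(L')=1-m(L),\qquad s(L')=s(L).
\end{equation}
\end{lemma}

\begin{proof}
The image of $z$ is attached to the point $\theta+\alpha$. In the new variable it is
\[
e^{i\pi(\theta+\alpha)}\,\overline{(Az+B\bar z)}=\varrho\bar A\,z'+\varrho\lambda\bar B\,\bar z'.
\]
Here $\varrho\bar A=\mu_1'\lambda+\varrho\bar a+\bar\mu_2'\lambda^{-1}$ and $\varrho\lambda\bar B=\varrho\bar b_1+\varrho\bar b_0\lambda$. This is a normal form of $\mathcal M'$, and the transformation is an involution. After $q$ steps $\theta$ has increased by $p$, so $\tr M'=(-1)^p\tr M$. Hence $\mathcal T$ and $I$ are both multiplied by $(-1)^p$. The last two identities follow from $e'(\theta)=e^{i\pi\theta}\,\overline{e(\theta)}$.
\end{proof}

The two families together have the following compactness property, proved in the appendix.

\begin{lemma}\label{compact}
There is a constant $C$, depending only on $d,\mu_1,\mu_2$, with the following property. If $L\in\mathcal M$ is a hyperbolic normal form with $m(L)\notin\{0,1\}$, then $L$ or $L'$ is conjugate, by a constant real matrix, to a matrix whose coefficients are bounded by $C$.
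\end{lemma}

\section{Descent of the gap labels}

In this section we show that a gap of $H$ with $|\sigma|\ge2$ forces a gap of $H'$ with a smaller label. We first study the function $\mathcal T$.

\begin{proposition}\label{noext}
A hyperbolic $L\in\mathcal M$ with $k(L)\ne0$ is not a local extremum of $\mathcal T$ on $\mathcal M$.
\end{proposition}

\begin{proof}
We write $X^\circ$ for the traceless part of a matrix $X$. By \eqref{gen}, the matrices $M^\circ_{\pm q}$ and $L^\circ_{\pm1}$ are nonzero.

\emph{Step 1: $M^\circ$ has no zero in $\mathbb C^*$.} Suppose that $M(\lambda_0)$ is scalar. It is not the zero matrix, since $\det M$ has simple zeros. So every $L(\omega^n\lambda_0)$ is invertible, and by \eqref{cyc} every $M(\omega^n\lambda_0)$ is scalar. By reality, so is every $M(\omega^n/\bar\lambda_0)$. Hyperbolicity gives $|\lambda_0|\ne1$, so these $2q$ points are distinct. As $M^\circ$ has degree $q$, it is then a scalar function times a constant matrix. Its eigenlines are constant, which contradicts $k(L)\ne0$.

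\emph{Step 2: multipliers.} In the vector space of real matrices of degree at most one, $\mathcal M$ is defined by $\det L=d$ and $\tr L_1=\mu_1+\mu_2$. Extend $\mathcal T$ to this space as the constant term of $\tr M$, and put
\[
P(\lambda)=L(\omega^{q-1}\lambda)\cdots L(\omega\lambda).
\]
In the direction $\dot L$, the derivative of $\mathcal T$ is $q$ times the constant term of $\tr(P\dot L)$, and that of $\det L$ is $\tr(\adj L\;\dot L)$. Suppose that $L$ is a local extremum. Then the differentials of $\mathcal T$ and of the constraints are linearly dependent. So there are $\beta\in\mathbb R$, $\gamma\in\mathbb C$ and a real Laurent polynomial $\varphi$ of degree at most two, not all zero, such that
\begin{equation}
X=\beta P-\varphi\adj L\qquad\text{satisfies}\qquad X_0=0,\quad X_1=\gamma\mathbf 1,\quad X_{-1}=\bar\gamma\mathbf 1. \label{mult}
\end{equation}

\emph{Step 3: $\beta=\gamma=0$.} We have
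\[
XL=\beta M(\lambda)-\varphi d\,\mathbf 1,\qquad LX=\beta M(\omega\lambda)-\varphi d\,\mathbf 1 .
\]
Let the subscript $+$ denote the sum of the terms with strictly positive powers of $\lambda$, and set $Y=\gamma L_{-1}+\beta M_+$. By \eqref{mult}, $X-X_+$ contains only strictly negative powers. Therefore
\begin{equation}
X_+L=Y(\lambda)-(\varphi d)_+\mathbf 1,\qquad LX_+=Y(\omega\lambda)-(\varphi d)_+\mathbf 1. \label{XY}
\end{equation}
The identity $L(X_+L)=(LX_+)L$ gives $L(\lambda)Y(\lambda)=Y(\omega\lambda)L(\lambda)$. Iterating it $q$ times shows that $Y$ commutes with $M$. By Step 1, $Y^\circ=gM^\circ$ for a scalar Laurent polynomial $g$. If $g\ne0$, the highest and lowest exponents of $gM^\circ$ differ by at least $2q$. But the exponents of $Y$ lie between $0$ and $q$. Hence $Y^\circ=0$, and its coefficients of $\lambda^q$ and $\lambda^0$ give $\beta=\gamma=0$.

\emph{Step 4: $\varphi=0$.} Now $X=-\varphi\adj L$ has degree at most three and $X_1=0$, so $X_+$ contains only $\lambda^2$ and $\lambda^3$. By \eqref{XY}, $X_+=g\adj L$ for a scalar rational function $g$. The matrix $\adj L$ has no zero in $\mathbb C^*$, since $d$ has simple zeros, so $g$ is a Laurent polynomial. If $g\neq0$, the extreme exponents of $g\adj L$ differ by at least two. Hence $X_+=0$. By reality $X=0$, and so $\varphi=0$. All the multipliers vanish, which is a contradiction.
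\end{proof}

\begin{theorem}\label{descent}
Let $H$ be generic and let $n\ge2$. If $H$ has an open gap with label $(n,s)$, then $H'$ has an open gap with label $(n-1,s)$. Consequently, if $n\ge3$, $H$ has an open gap with label $(n-2,s)$.
\end{theorem}

\begin{proof}
The second statement follows by applying the first one twice. Suppose that $H$ has a gap with label $(n,s)$ and that $H'$ has none with label $(n-1,s)$. By Lemma \ref{realtype}, all the elements of $\mathcal M'$ with label $(n-1,s)$ are then of complex type.

Let $\mathcal W\subset\mathcal M$ be the set of hyperbolic matrices with
\[
s(L)=s,\qquad |k(L)|\in\{n,n+2,n+4,\dots\}.
\]
It is nonempty, since it contains some $J_E$. Let $\mathcal W'\subset\mathcal M'$ be the set of hyperbolic matrices with $s(L)=s$ and
\[
\text{either}\quad |k(L)|\in\{n+1,n+3,\dots\},\qquad\text{or}\quad |k(L)|=n-1\ \text{ and }\ m(L)=1-n .
\]
The functions $k$ and $s$ are locally constant, and so is $m$ on the elements of $\mathcal M'$ with label $(n-1,s)$. Hence $\mathcal W$ and $\mathcal W'$ are both open and closed in the hyperbolic parts of $\mathcal M$ and $\mathcal M'$. They are invariant under constant real conjugations, and $k\neq0$ on both.

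By Lemma \ref{gauge}, the map $L\mapsto L'$ exchanges the normal forms of $\mathcal W$ and $\mathcal W'$. Indeed $m\mapsto1-m$ sends $n$ to $1-n$, the values $n+2,n+4,\dots$ to $-n-1,-n-3,\dots$, and the values $-n,-n-2,\dots$ to $n+1,n+3,\dots$.

Take a sequence in $\mathcal W\cup\mathcal W'$ along which $\delta$ tends to its supremum, which is positive. We may replace each term by a conjugate, and each normal form by its gauge transform, without changing $\delta$. By Lemma \ref{realtype} for the terms of real type, and by Lemma \ref{compact} for the others, we can make the sequence bounded. A subsequence then converges to a matrix $L_*$ in $\mathcal M$ or in $\mathcal M'$. Since $\delta(L_*)>0$, the limit is hyperbolic, and so it lies in $\mathcal W$ or in $\mathcal W'$. These sets are open, so $L_*$ is a local maximum of $\delta$ and hence a local extremum of $\mathcal T$. This contradicts Proposition \ref{noext}, applied to $H$ or to $H'$.
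\end{proof}

\section{Window characterization of the Hall conductances}

In this section we deduce our main result. Genericity is no longer assumed.

\begin{theorem}\label{main}
Let $H$ be any Hamiltonian \eqref{H} at flux $p/q$. There is a function $K(\sigma,s)\in\{0,\dots,q\}$, depending only on the parities of $\sigma$ and $s$ and satisfying
\begin{equation}
K(\sigma+q,s+p)=q-K(\sigma,s), \label{Ksym}
\end{equation}
with the following property. For every open gap $0<r<q$, the pair $(\sigma_r,s_r)$ is the unique integer solution of
\begin{equation}
r=\sigma p+sq,\qquad |\sigma|<K(\sigma,s). \label{window}
\end{equation}
In particular $|\sigma_r|\le q-1$.
\end{theorem}

\begin{proof}
Open gaps and their integers are stable under small perturbations, so we may assume that $H$ is generic.

We first prove the bound. Let $(n,s)$ be the label of a bounded gap. By \eqref{Dio}, the first entry of such a label is never divisible by $q$. Suppose that $n>q$. If $n-q$ is even, Theorem \ref{descent} produces a gap with label $(q,s)$, which is impossible. If $n-q$ is odd, it produces gaps with labels $(q+1,s)$ and $(q-1,s)$. The numbers $(q\pm1)\alpha+s$ have an even sum, so by \eqref{dist} these two gaps coincide. This is impossible too, since a gap has only one label. Thus $n\le q-1$.

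For a parity class $\epsilon\in(\mathbb Z/2)^2$, let $n_\epsilon$ be the largest $|\sigma|$ among the open gaps with $(\sigma,s)\equiv\epsilon$, the unbounded ones included. We set $n_\epsilon=-1$ if there is no such gap, which can happen only for odd $\sigma$. Let $\bar\epsilon=\epsilon+(q,p)$. Since $p$ and $q$ are coprime, $\bar\epsilon\ne\epsilon$. We claim that
\begin{equation}
n_\epsilon+n_{\bar\epsilon}\le q-2. \label{sum}
\end{equation}
The left side has the parity of $q$, so suppose that it is at least $q$. Then $n=q-n_{\bar\epsilon}$ satisfies $1\le n\le n_\epsilon\le q-1$ and has the parity of $n_\epsilon$. By Theorem \ref{descent} there is a gap with $(\sigma,s)\equiv\epsilon$ and $|\sigma|=n$. There is also a gap with label $(q-n,s+p)$, by the definition of $n_{\bar\epsilon}$. The numbers $n\alpha+s$ and $(q-n)\alpha+s+p$ have an even sum, so these gaps coincide. But they belong to different classes. This proves \eqref{sum}.

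The four classes form two pairs $\{\epsilon,\bar\epsilon\}$. In each pair we choose one class $\epsilon$ and set
\begin{equation}
K(\epsilon)=n_\epsilon+1,\qquad K(\bar\epsilon)=q-K(\epsilon). \label{defK}
\end{equation}
By \eqref{sum}, $K(\bar\epsilon)\ge n_{\bar\epsilon}+1$. So every bounded open gap satisfies \eqref{window}.

Finally, for $0<r<q$ the equation $r=\sigma p+sq$ has exactly two solutions with $|\sigma|<q$. They lie in paired classes, and their values of $|\sigma|$ add up to $q$. By \eqref{Ksym} they cannot both satisfy \eqref{window}.
\end{proof}

The two pairs of classes correspond to even and to odd $r$. For odd $q$ the rule takes a simple form.

\begin{corollary}
Let $q$ be odd, and let $e_r$ be the even integer in $(-q,q)$ such that $pe_r\equiv r \pmod q$. There are two integers $K_0$ and $K_1$ such that, in every open gap,
\begin{equation}
\sigma_r=\begin{cases} e_r&\text{if } |e_r|<K_{r\bmod2},\\ e_r-q\operatorname{sign}e_r&\text{otherwise.}\end{cases}
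\end{equation}
\end{corollary}

For any $q$, a set of $j$ gaps of the same parity admits at most $j+1$ labellings of the form \eqref{window}. So Hamiltonians \eqref{H} with all gaps open realize at most $(q+1)^2/4$ of the $2^{q-1}$ sequences allowed by \eqref{Dio} and $|\sigma_r|<q$. The rule of \cite{TKNN} is the case in which both thresholds lie at $q/2$. When a threshold is far from $q/2$, some classes reach beyond $q/2$ on both sides while their paired classes stop before it. This explains why a single shifted window does not suffice in \cite{AKY,AEG}.

\begin{corollary}\label{Kpartner}
If $H$ is generic, the functions $K$ of $H$ and $K'$ of its partner can be chosen so that $|K'(\sigma+1,s)-K(\sigma,s)|=1$ for all $\sigma,s$.
\end{corollary}

\begin{proof}
Theorem \ref{descent} gives $n'_{\epsilon+(1,0)}\ge n_\epsilon-1$ when $n_\epsilon\ge2$, and this inequality is trivial otherwise. The same holds with $H$ and $H'$ exchanged. The two numbers have opposite parities, so they differ by one. We make corresponding choices of classes in \eqref{defK}.
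\end{proof}

\section{Polynomial solutions of Baxter's equation and explicit Hall conductances}

In this section we compute one of the two integers for the lattices of main physical interest. For $t_1,t_2,t_3>0$ and $\nu\in\{0,1\}$, let $H_\nu$ be the Hamiltonian \eqref{H} with
\begin{equation}
c=t_3(t_1+t_2\varrho^{\nu}\lambda^{-1}),\qquad v=t_1^2+t_2^2+t_3^2+t_1t_2(\lambda+\lambda^{-1}).
\end{equation}
Then $H_0=F^*F$ describes the honeycomb lattice \eqref{hc}. Up to an additive constant, $H_1$ is the triangular lattice with hoppings $t_it_j$ and flux $\alpha/2$ through each triangle. We assume that
\begin{equation}
t_1^q,\ t_2^q,\ t_3^q\ \text{ satisfy the strict triangle inequalities.} \label{tri}
\end{equation}
This covers the isotropic lattices at every flux.

\begin{theorem}\label{explicit}
Under \eqref{tri}, every gap $0<r<q$ of $H_\nu$ with $r\equiv\nu p\pmod2$ is open. Its integers are the unique solution of \eqref{Dio} with
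\begin{equation}
|\sigma_r|<q,\qquad \sigma_r\equiv q-\nu,\qquad s_r\equiv p\pmod 2. \label{par}
\end{equation}
\end{theorem}

\begin{proof}
We rescale so that $t_3=1$, and set $\eta=(-1)^{\nu p}=(-1)^r$. Here $d$ has degree one and $v_1=\varrho^\nu d_1$. Comparing the coefficients of $\Lambda^{\pm1}$ as in \eqref{Cham} gives, for $L=T_E$,
\begin{equation}
\eta\tr M=1+D(\Lambda)+R(E),
\end{equation}
where $R$ is a polynomial. By \eqref{tri}, $D-1$ has $2q$ simple zeros $\theta_m$ modulo $1$. They are real and form two orbits under $\theta\mapsto\theta+\alpha$.

By Floquet theory \cite{Tes}, the $r$-th gap of the periodic operator \eqref{H} at $\theta=\theta_m$ has its ends at zeros of $R$, and $R>0$ inside it. It is closed only if $M(\theta_m)$ is scalar at such an end. When $R>0$, \eqref{hyp} holds for all $\theta$, so this interval is the $r$-th gap of $H_\nu$. Let $E$ be one of its ends. It lies strictly above the bottom of the spectrum, so $E>0$ if $\nu=0$.

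\emph{Step 1: polynomial solutions.} The eigenvalues of $M$ are $\eta$ and $\eta D$. Choose corresponding eigenvectors $x=(x_1,x_2)$ and $y=(y_1,y_2)$ which are real and have no zero in $\mathbb C^*$. We take each of them to be a Laurent polynomial in $\lambda$, or $\lambda^{1/2}$ times one; it is obtained from a column of $M-\eta D$ or $M-\eta$ by removing the common factor. Then
\begin{equation}
(M-\eta)\,\xi=h\det(x,\xi)\,y\quad(\xi\in\mathbb C^2),\qquad h\det(x,y)=\eta(D-1), \label{rank1}
\end{equation}
where the real scalar factor $h$ vanishes exactly where $M$ is scalar. The zeros of $h$ are simple and, by \eqref{cyc}, form a union of orbits. Hence $h$ and $\det(x,y)$ change at most by a sign under $\theta\mapsto\theta+\alpha$.

By \eqref{cyc}, $T_Ex(\theta)=f(\theta)x(\theta+\alpha)$ with a real Laurent polynomial $f$. The product of $f$ over an orbit is $\pm1$, so $f$ is a constant $\varepsilon=\pm1$. Taking determinants, we get
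\begin{equation}
T_E\,x(\theta)=\varepsilon\,x(\theta+\alpha),\qquad T_E\,y(\theta)=\varepsilon'd(\theta)\,y(\theta+\alpha), \label{xy}
\end{equation}
where $\varepsilon'=\pm1$, and $\varepsilon'=\varepsilon$ if $h$ is constant. Thus $Q(\theta)=x_2(\theta+\alpha)$ and $\tilde Q(\theta)=y_2(\theta+\alpha)$ are nonzero polynomial solutions of the Baxter equations
\begin{align}
\varepsilon(v-E)\,Q(\theta)&=Q(\theta+\alpha)+d(\theta)\,Q(\theta-\alpha), \label{B1}\\
\varepsilon'(v-E)\,\tilde Q(\theta)&=\tilde Q(\theta-\alpha)+d(\theta+\alpha)\,\tilde Q(\theta+\alpha).
\end{align}

\emph{Step 2: their degrees.} Let $\lambda^{j/2}$ and $\lambda^{\tilde\jmath/2}$ be the highest powers in $Q$ and $\tilde Q$. The leading coefficients of the two equations give
\[
\varepsilon=\varrho^{\,j+\nu},\qquad \varepsilon'=\varrho^{\,\tilde\jmath+2-\nu}.
\]
So $q$ divides $j+\nu$ and $\tilde\jmath+2-\nu$. If $j+\nu=0$, then $\nu=0$, $Q$ is constant, and \eqref{B1} gives $E=0$, which is excluded. Therefore $j\ge q-\nu$ and $\tilde\jmath\ge q-2+\nu$.

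On the other hand, \eqref{rank1} shows that the lower left entry of $M$ is $-h\,x_2y_2$. This entry, whose zeros are the separated variables, has degree at most $q-1$. Hence $h$ is constant, and
\begin{equation}
j=q-\nu,\qquad \varepsilon=\varepsilon'=(-1)^p. \label{deg}
\end{equation}
In particular $M$ is nowhere scalar, so the gap is open.

\emph{Step 3: the label.} Since the gap is open, we may perturb so that $t_1\ne t_2$, and then $d>0$. At the points $\theta_m$ we have $y=g_mx$ with $g_m$ real and nonzero. By \eqref{xy}, the sign of $g_m$ is constant on each of the two orbits. The form $x_2y_2\,d\lambda/(\lambda(D-1))$ is regular at $0$ and $\infty$, so the sum of its residues gives
\[
\sum_m\frac{g_m\,x_2(\theta_m)^2}{\partial_\theta D(\theta_m)}=0 .
\]
The denominators have opposite signs on the two orbits. The function $x_2$ cannot vanish on a whole orbit, because $x_1(\theta)=\varepsilon x_2(\theta+\alpha)$ and $x\neq0$. So all the $g_m$ have the same sign, and we may take it to be positive.

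Set $e=x/|x|$ where $D\le1$ and $e=y/|y|$ where $D\ge1$. This vector is continuous and spans the eigenline of the eigenvalue of larger modulus. Since $M$ is nowhere scalar, this line is the uniform limit of the corresponding eigenlines as the energy tends to $E$ from inside the gap. We have $e(\theta+1)=(-1)^je(\theta)$, and $T_Ee(\theta)$ is a positive multiple of $\varepsilon\,e(\theta+\alpha)$. By Lemma \ref{label} and \eqref{deg}, this gives the parities in \eqref{par}. The bound and the uniqueness follow as in Theorem \ref{main}.
\end{proof}

\begin{corollary}
Under \eqref{tri}, all the Hall conductances of the honeycomb lattice at flux $p/q$ are determined by \eqref{par} and by a single value of $K$ in \eqref{window}. The same holds for the triangular lattice $H_1$. The two functions can be chosen so that $|K_{H_1}(\sigma+1,s)-K_{H_0}(\sigma,s)|=1$.
\end{corollary}

\begin{proof}
The gaps not covered by Theorem \ref{explicit} all have the same parity, so they involve a single pair of classes. For the last statement we perturb so that $t_1\ne t_2$. Then $H_0$ is generic, with $\mu_1=t_1t_2$ and $\mu_2=0$. By \eqref{partner} its partner has $v_1'=\varrho t_1t_2$, and it becomes $H_1$ under $\lambda\mapsto\lambda/\varrho$. We apply Corollary \ref{Kpartner}.
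\end{proof}

As an example, take the flux $1/q$. On the isotropic honeycomb lattice, the $r$-th gap above zero energy has $\sigma_r=r-q$ for every even $r$. For odd $r$ it has $\sigma_r=r$ up to a threshold and $\sigma_r=r-q$ beyond it. On the isotropic triangular lattice the roles of even and odd $r$ are exchanged. In particular $\sigma_1=1-q$ there, so the bound $|\sigma_r|\le q-1$ is attained for every $q$.

\section{Conclusions}

We have obtained the window condition for the Hofstadter model on the triangular and honeycomb lattices, and on the square lattice with next-nearest neighbour hoppings. It holds for all hoppings and all rational fluxes. It proves the conjecture of \cite{AEG}, and that of \cite{AKY} for these models. It also replaces the $q-1$ signs that these conjectures leave undetermined by two integers, and by one integer on the isotropic lattices.

When all gaps are open, each remaining integer can be found by bisection from $O(\log q)$ individual Chern numbers. We have not found a closed expression for it, and we have not determined which pairs of integers occur as the hoppings vary.

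\appendix
\section{Appendix: proof of Lemma \ref{compact}}

All the constants below depend only on $d,\mu_1,\mu_2$. The coefficients of $\lambda^0$ and $\lambda$ in $|A|^2-|B|^2=d$ give
\[
|b_0|^2+|b_1|^2=|a|^2+O(1),\qquad b_1\bar b_0=\mu_1\bar a+\mu_2a-d_1 .
\]
Hence $\min(|b_0|,|b_1|)=O(1)$. The hypothesis says that $m(L)\neq0$ and $m(L')\neq0$, so it is symmetric in $L$ and $L'$. By Lemma \ref{gauge} we may therefore assume that $b_1=O(1)$. Then $L_{\pm1}=O(1)$ and $\det L_0=|a|^2-|b_0|^2=O(1)$.

The smaller singular value of $L_0$ is thus bounded. After conjugation by a rotation,
\[
L(\theta)=\begin{pmatrix}\xi&\zeta\\ 0&0\end{pmatrix}+S(\theta),\qquad S=O(1),
\]
with real constants $\xi$ and $\zeta$. From $d=\xi S_{22}-\zeta S_{21}+\det S$ we get $\zeta S_{21}=O(1+|\xi|)$. If $|\zeta|>1+|\xi|$, we conjugate by $\operatorname{diag}(u,1)$ with $u=(1+|\xi|)/|\zeta|$. This multiplies the upper right entry by $u<1$ and divides the lower left entry by $u$, so $S$ remains bounded. We may thus assume that $|\zeta|\le1+|\xi|$.

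Consider the cone $|z_2|\le|z_1|/2$ in $\mathbb R^2$. The image of a vector of this cone has first component of modulus at least $(|\xi|/2-O(1))|z_1|$, and second component $O(|z_1|)$. If $|\xi|$ exceeds a suitable constant, every $L(\theta)$ maps the cone strictly into itself. The dominant eigenline of $M$ then lies in the cone for all $\theta$, which gives $k(L)=0$. This is excluded by the hypothesis. So $\xi$ and $\zeta$ are bounded, and the lemma follows. \qed

\end{document}
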